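# A direct proof that the Gray identity characterizes Hermitian curvature tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez, Gilkey, Kang and Nikčević proved that an algebraic curvature tensor on a Hermitian vector space is the curvature of a Hermitian manifold at a point if and only if it satisfies the Gray identity. Their proof uses the Tricerri–Vanhecke decomposition into ten irreducible unitary modules. We give instead one explicit formula for the realizing metric and verify it by three short computations. The proof uses no representation theory and is the same in every dimension. We also prove the refinement in which the scalar and ⋆-scalar curvatures are constant and the Kähler condition holds at the point.

## 1. Introduction

Let $V$ be a real vector space of dimension $2n\ge4$ with a positive definite inner product $\langle\cdot,\cdot\rangle$ and an orthogonal complex structure $J$. An *algebraic curvature tensor* is a tensor $A\in\otimes^4V^*$ such that

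$$
\begin{gathered}
A(x,y,v,w)=-A(y,x,v,w)=A(v,w,x,y),\\
A(x,y,v,w)+A(y,v,x,w)+A(v,x,y,w)=0 .
\end{gathered}
$$

The second line is the Bianchi identity. The *Gray identity* is

$$
\begin{aligned}
&A(x,y,v,w)+A(Jx,Jy,Jv,Jw)\\
&\quad=A(Jx,Jy,v,w)+A(x,y,Jv,Jw)+A(Jx,y,Jv,w)\\
&\qquad+A(x,Jy,v,Jw)+A(Jx,y,v,Jw)+A(x,Jy,Jv,w).
\end{aligned}\tag{G}
$$

A *Hermitian manifold* is a complex manifold $(M,J)$ with a $J$-invariant Riemannian metric $g$. Its Kähler form is $\Omega(x,y)=g(x,Jy)$, and its Levi-Civita curvature is

$$R(x,y,v,w)=g\big((\nabla_x\nabla_y-\nabla_y\nabla_x-\nabla_{[x,y]})v,\,w\big).$$

In an orthonormal frame, its scalar and ⋆-scalar curvatures are

$$
\tau=\sum_{i,j}R(e_i,e_j,e_j,e_i),\qquad \tau^\star=\sum_{i,j}R(e_i,e_j,Je_j,Je_i).
$$

The manifold *realizes $A$ at $P$* if $(T_PM,g_P,J_P,R_P)$ is isomorphic to $(V,\langle\cdot,\cdot\rangle,J,A)$.

**Theorem** ([1, Theorem 1.4 and Remark 1.5]). *For an algebraic curvature tensor $A$, the following are equivalent.*

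- **(a)** *$A$ satisfies* (G).
- **(b)** *Some Hermitian manifold realizes $A$ at a point.*
- **(c)** *Some Hermitian manifold with constant $\tau$ and constant $\tau^\star$ realizes $A$ at a point $P$ where $d\Omega(P)=0$.*

### Previous work

Gray [6] proved (b)⇒(a). The converse is the main result of [1]. The proof there starts from the Tricerri–Vanhecke decomposition [9] of the space of curvature tensors into irreducible $U(n)$-modules. There are ten summands in general, seven when $2n=4$ and nine when $2n=6$. The authors compute the curvatures of six test metrics or families of metrics. They then use irreducibility and multiplicities to show that quadratic Hermitian metrics reach every summand but one, and that (G) excludes the remaining summand. Statement (c) is obtained from a Cauchy–Kovalevskaya argument in [2].

The same method was extended to para-Hermitian and indefinite metrics in [4]; see also the survey [3]. Local realizations are transplanted into compact manifolds in [5]. I know of no earlier proof of (a)⇒(b) that avoids the decomposition.

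### What is new

The new ingredient is the closed formula (2) below for a metric with curvature $A$. Its direct verification replaces the decomposition, all the test metrics, and the distinctions between dimensions. The only fact it needs is the coordinate expression for curvature.

The other ingredients are known, and I prove them to keep the paper self-contained. The complex form of (G) is standard (see [10, §3]), as is the computation of curvature in holomorphic coordinates (see [7]). Quadratic metrics are also used in [1], and go back to Riemann's normal coordinate expansion. The perturbation in Section 4 follows [2, Theorem 4.2]. The only substantial theorem quoted is the classical Cauchy–Kovalevskaya theorem, which serves only to make $\tau$ and $\tau^\star$ constant.

## 2. The Gray identity in complex coordinates

Extend all tensors, and $\nabla$, complex multilinearly. Given holomorphic coordinates $z^1,\dots,z^n$, an index $a,b,c,d,p,q$ stands for a vector such as $\partial_a=\partial/\partial z^a$. A barred index stands for the conjugate vector. Thus a metric is $J$-invariant exactly when $g_{ab}=0$ for all $a,b$. We regard $(V,J)$ as a complex manifold with complex linear coordinates.

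**Lemma.** (G) *holds if and only if $A_{abcd}=0$ for all $a,b,c,d$.*

*Proof.* The vectors of type $(1,0)$ are those of the form $x'=x-\sqrt{-1}\,Jx$ with $x\in V$. Expanding $\operatorname{Re}A(x',y',v',w')$ gives the left side of (G) minus the right side. So (G) says that $\operatorname{Re}A$ vanishes on vectors of type $(1,0)$. Multiplying one argument by $\sqrt{-1}$ shows that $\operatorname{Im}A$ then vanishes on them too. ∎

**Proof of (b)⇒(a).** On a Hermitian manifold $g_{ab}$ vanishes identically, so

$$2g(\nabla_a\partial_b,\partial_c)=\partial_ag_{bc}+\partial_bg_{ac}-\partial_cg_{ab}=0 .$$

The bundle $T^{1,0}M$ is isotropic and of half rank, so it is its own orthogonal complement for the complex bilinear form $g$. Hence $\nabla_a\partial_b$ has type $(1,0)$, and $\nabla_a$ preserves vector fields of type $(1,0)$. Therefore

$$R_{abcd}=g(\nabla_a\nabla_b\partial_c-\nabla_b\nabla_a\partial_c,\partial_d)=0,$$

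and the Lemma applies. ∎

## 3. The explicit metric: proof of (a)⇒(b)

At a point where the first derivatives of a metric vanish, $R_{ijkl}=\partial_i\Gamma_{jkl}-\partial_j\Gamma_{ikl}$, where $2\Gamma_{jkl}=\partial_jg_{kl}+\partial_kg_{jl}-\partial_lg_{jk}$. That is,

$$
2R_{ijkl}=\partial_i\partial_kg_{jl}+\partial_j\partial_lg_{ik}-\partial_i\partial_lg_{jk}-\partial_j\partial_kg_{il}. \tag{1}
$$

By multilinearity, (1) also holds when $i,j,k,l$ are barred or unbarred complex indices.

Let $A$ satisfy (G). Define a symmetric tensor field $g$ on $V$ by $g_{ab}=g_{\bar a\bar b}=0$ and

$$
\boxed{\;g_{a\bar b}=\langle\partial_a,\partial_{\bar b}\rangle-A_{a\bar pq\bar b}\,\bar z^pz^q-\tfrac23A_{apq\bar b}\,z^pz^q-\tfrac23A_{a\bar p\bar q\bar b}\,\bar z^p\bar z^q\;}\tag{2}
$$

with summation over $p$ and $q$.

Since $A$ is real and $A_{ijkl}=A_{lkji}$, conjugating (2) and exchanging $a$ with $b$ fixes the first two terms and swaps the last two. So $\overline{g_{a\bar b}}=g_{b\bar a}$, and $g$ is real. It is $J$-invariant and equals $\langle\cdot,\cdot\rangle$ at $0$, so it is a Hermitian metric near $0$. Its first derivatives vanish at $0$. Hence $d\Omega(0)=0$, and (1) gives its curvature $R$ at $0$.

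We show that $R=A$, sorting components by the number of barred indices. By (2),

$$
\partial_p\partial_q\,g_{a\bar b}=-\tfrac23\big(A_{apq\bar b}+A_{aqp\bar b}\big),\qquad
\partial_{\bar p}\partial_q\,g_{a\bar b}=-A_{a\bar pq\bar b}.
$$

*No bars.* Every term of (1) vanishes, so by the Lemma

$$R_{abcd}=0=A_{abcd}.$$

*One bar.* The symmetries let us put the bar last. Two terms of (1) survive, and the Bianchi identity gives

$$
2R_{abc\bar d}=\partial_a\partial_c\,g_{b\bar d}-\partial_b\partial_c\,g_{a\bar d}
=\tfrac23\big(2A_{abc\bar d}-A_{bca\bar d}-A_{cab\bar d}\big)=2A_{abc\bar d}.
$$

*Two bars.* Every algebraic curvature tensor $T$ satisfies $T_{ab\bar c\bar d}=T_{a\bar cb\bar d}-T_{b\bar ca\bar d}$, by the Bianchi identity. Together with the other symmetries, this reduces us to the pattern $a\bar bc\bar d$. For that pattern,

$$
2R_{a\bar bc\bar d}=-\partial_{\bar d}\partial_a\,g_{c\bar b}-\partial_{\bar b}\partial_c\,g_{a\bar d}
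=A_{c\bar da\bar b}+A_{a\bar bc\bar d}=2A_{a\bar bc\bar d}.
$$

Components with three or four bars are conjugates of those with one or none. Thus $R=A$. ∎

This proves (a)⇔(b), which is Theorem 1.4 of [1], together with the condition $d\Omega(P)=0$.

## 4. Constant scalar curvatures: proof of (a)⇒(c)

We correct the metric (2) without changing its 2-jet at $0$.

Take an orthonormal basis $e_1,\dots,e_{2n}$ of $V$ with $Je_{2k-1}=e_{2k}$. Let $u_1,\dots,u_{2n}$ be the corresponding real coordinates, and put $t=u_1$. For a vector-valued function $f$, let $Df$ be the list of all its partial derivatives of orders $0$, $1$ and $2$ other than $f_{tt}$. We use the following classical result [8, Chapter I, §2].

**Cauchy–Kovalevskaya theorem.** *If $H$ is real analytic near $(0,0)$, then the system $f_{tt}=H(u,Df)$ has a real analytic solution near $u=0$ with $f=f_t=0$ on $\{t=0\}$.*

For $f=(\varphi,\psi)$ with $f(0)=0$, put

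$$
g_f=g+\varphi\,(du_1^2+du_2^2)+\psi\,(du_3^2+du_4^2).
$$

This is a Hermitian metric near $0$. The scalar curvatures are rational functions of the 2-jet of the metric, and $g$ is polynomial. Hence

$$(\tau,\tau^\star)(g_f)=F(u,Df,f_{tt})$$

for a function $F$ that is real analytic near $(0,0,0)$.

To see how $F(0,0,\cdot)$ depends on its last argument, take $f=-(\alpha,\beta)\,t^2$ with $\alpha,\beta$ constant. Then $Df(0)=0$ and $f_{tt}=-2(\alpha,\beta)$. By (1), the only changes to the curvature at $0$, up to the symmetries, are that $R_{1221}$ increases by $\alpha$ and that $R_{1331}$ and $R_{1441}$ increase by $\beta$. Of the three coordinate planes involved, only the first is $J$-invariant, so only the first contributes to $\tau^\star$. Therefore

$$
F\big(0,0,-2(\alpha,\beta)\big)=F(0,0,0)+(2\alpha+4\beta,\;2\alpha).
$$

So $\partial F/\partial f_{tt}$ is invertible at the origin. By the analytic implicit function theorem, the equation $F(u,Df,f_{tt})=F(0,0,0)$ is equivalent near the origin to

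$$f_{tt}=H(u,Df),\qquad\text{with $H$ analytic and } H(0,0)=0 .$$

Let $f$ be the Cauchy–Kovalevskaya solution. Its initial conditions give $Df(0)=0$, and then $f_{tt}(0)=H(0,0)=0$. Thus the 2-jet of $f$ vanishes at $0$. It follows that $g_f$ has constant $\tau$ and $\tau^\star$ near $0$. It also has the same 2-jet at $0$ as $g$, so it realizes $A$ at $0$ and satisfies $d\Omega(0)=0$. This proves (c).

Since (c)⇒(b) is trivial, the Theorem is proved. ∎

## 5. Indefinite and para-Hermitian metrics

The quadratic part of (2) does not involve the inner product, and Sections 2 and 3 use only its nondegeneracy. So those sections prove (a)⇔(b), with $d\Omega(P)=0$, in every signature.

They also give the para-Hermitian realization theorem [4, Theorem 1.2(2)], in which $J^2=\mathrm{id}$ and $J^*g=-g$. In that setting, read $z^a$ and $\bar z^a$ as independent real coordinates along the $+1$ and $-1$ eigenspaces of $J$. The para-Gray identity is (G) with the sign of the right side reversed. It can be written as

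$$A(x+Jx,\dots,w+Jw)+A(x-Jx,\dots,w-Jw)=0,$$

so it says that $A_{abcd}=A_{\bar a\bar b\bar c\bar d}=0$.

Necessity follows by applying the argument of Section 2 to each eigenbundle. For sufficiency, the metric (2) is now real by definition. Because $A_{ijkl}=A_{lkji}$, it is unchanged when the roles of barred and unbarred indices are exchanged. This symmetry takes the place of complex conjugation in Section 3, and the three computations are the same.

## References

Theorem numbers in [1], [2] and [4] refer to the arXiv versions.

1. M. Brozos-Vázquez, P. Gilkey, H. Kang, S. Nikčević, *Geometric realizations of Hermitian curvature models*, arXiv:0812.2743.
2. M. Brozos-Vázquez, P. Gilkey, H. Kang, S. Nikčević, G. Weingart, *Geometric realizations of curvature models by manifolds with constant scalar curvature*, arXiv:0811.1651.
3. M. Brozos-Vázquez, P. Gilkey, S. Nikčević, *Geometric realizations of curvature*, Nihonkai Math. J. 20 (2009), 1–24.
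4. M. Brozos-Vázquez, P. Gilkey, S. Nikčević, R. Vázquez-Lorenzo, *Geometric realizations of para-Hermitian curvature models*, arXiv:0902.1697.
5. Y. Euh, P. Gilkey, J. H. Park, K. Sekigawa, *Transplanting geometrical structures*, arXiv:1301.3394.
6. A. Gray, *Curvature identities for Hermitian and almost Hermitian manifolds*, Tôhoku Math. J. 28 (1976), 601–612.
7. K. Liu, X. Yang, *Geometry of Hermitian manifolds*, arXiv:1011.0207.
8. I. G. Petrovsky, *Lectures on Partial Differential Equations*, Interscience, 1954.
9. F. Tricerri, L. Vanhecke, *Curvature tensors on almost Hermitian manifolds*, Trans. Amer. Math. Soc. 267 (1981), 365–398.
10. B. Yang, F. Zheng, *On curvature tensors of Hermitian manifolds*, arXiv:1602.01189.
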